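\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\nm}{\mathsf n}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\cn}{\cdot\nabla}
\newcommand{\vl}{\widetilde v}
\newcommand{\vh}{\widehat v}
\newcommand{\Xl}{\widetilde X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ave}[1]{\overline{#1}}
\newcommand{\wk}[1]{[\![#1]\!]}
\newcommand{\lsm}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
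\DeclareMathOperator{\re}{Re}

\title[Optimal Accuracy of Incompressible Approximation]{Optimal Accuracy of the Incompressible Approximation of the Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Low Mach number limit; convergence rates; time averages; Stokes drift; Neumann spectrum}

\begin{document}
\begin{abstract}
We study isentropic Euler flow with Mach number $\ep$ and acoustic amplitude $\delta\in[\ep,1]$ in a bounded domain with solid walls. For $H^m$ data, B.~Cheng bounded the error of the incompressible approximation, after Leray projection, by $O(\ep\delta)$ in $H^{m-3}$ for a short time. We prove this bound in $H^{m-1}$, and in $H^m$ along particle paths. For small $\delta$ it holds on any compact interval on which the incompressible solution exists. In every domain and every $H^s$, $0\le s\le m$, the worst error has exact order $(\ep\delta)^{\min\{1,m-s\}}$. We then ask how much preparation second order accuracy needs. After an explicit change of the incompressible initial data, time averages are $O(\ep^2)$ accurate for $\delta\le\sqrt\ep$, and this threshold is sharp in a disk or a ball. Finally, a condition on the Neumann eigenfunctions characterizes the domains in which the corrected approximation is $O(\ep^2)$ accurate with no preparation at all. It fails in every convex planar domain of positive curvature.
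\end{abstract}
\maketitle

\section{\bf Introduction and Statement of the Main Theorem}

A gas that moves slowly compared with its speed of sound is usually modelled as incompressible. In a closed container the sound discarded by this model cannot escape, and it keeps acting on the vortical motion. B.~Cheng \cite{Ch14} showed that for well-prepared data its effect is only of second order in the Mach number $\ep$. His estimate loses three derivatives, is local in time, and gives second order only when the sound has amplitude $O(\ep)$. We determine how far each of these restrictions can be relaxed.

\subsection{Main results}
Let $\Omega\subset\mathbb R^N$, $N=2$ or $3$, be bounded, connected and smooth, with outward normal $\nm$. A vector field is \emph{tangent} if its normal component vanishes on $\pa\Omega$. Consider
\begin{equation}\label{Euler}
\pt\varrho+\dv(\varrho v)=0,\qquad \pt v+v\cn v+\frac{\nabla p(\varrho)}{\ep^2\varrho}=0,\qquad v\cdot\nm|_{\pa\Omega}=0,
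\end{equation}
where $p\in C^\infty(\mathbb R^+)$ and $p'(1)=1$. Write $\varrho=1+\ep\rho$, $U=(\rho,v)$ and $\cL U=(\dv v,\nabla\rho)$. Let $\cQ$ be the $L^2$-orthogonal projection onto gradients, and $\cP=1-\cQ$ the Leray projection. The incompressible Euler equations are
\begin{equation}\label{inc}
\pt u+\cP(u\cn u)=0,\qquad u=\cP u,
\end{equation}
and $\vl$ denotes their solution with $\vl(0)=\cP v_0$. The flow maps of $v$ and $\vl$ are $X$ and $\Xl$. We write $\|\cdot\|_s$ for the $H^s(\Omega)$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $\ave f(t)=\int_0^tf$.

Fix an integer $m\ge3$. Data $U_0\in H^m$ are \emph{compatible} if $\pt^kv(0)$, computed from \eqref{Euler}, is tangent for $0\le k<m$. Put $E_0=\|U_0\|_m$ and $E_{t,0}=\|\pt U(0)\|_{m-1}$. For compatible data with $\ep E_0$ small, \cite[Theorem 1.1]{Ch14} states that
\begin{equation}\label{Cheng}
\sup_{[0,T^*/E_0]}\|\cP v-\vl\|_{m-3}\le C\ep^2(E_{t,0}+E_0^2)\|\cP v_0\|_m .
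\end{equation}
Using the scaling $(U,t,\ep)\to(cU,t/c,\ep/c)$, we normalize the data. For $0<\ep\le\delta\le1$ set
\[
\cD_m(\ep,\delta)=\{U_0\text{ compatible}:\ \|U_0\|_m\le1,\ \|\cL U_0\|_{m-1}\le\delta\}.
\]
Well-prepared data correspond to $\delta=O(\ep)$, and ill-prepared data to $\delta=1$. All constants may depend on $m$, $\Omega$ and $p$.

\begin{theorem}[Main Theorem]\label{thm:main}
There are $T^*,\ep^*>0$, and for all $T,M>0$ there is $\delta^*(T,M)>0$, with the following property. Let $U_0\in\cD_m(\ep,\delta)$, and assume that either
\begin{enumerate}
\item[(I)] $T=T^*$ and $\ep\le\ep^*$, or
\item[(II)] $\vl$ exists on $[0,T]$ with $\|\vl\|_m\le M$, and $\delta\le\delta^*(T,M)$.
\end{enumerate}
Then \eqref{Euler} has a solution $U\in C([0,T];H^m)$, and on $[0,T]$
\begin{gather}
\|\cP v-\vl\|_{m-1}\le C\ep\delta\|\cP v_0\|_m,\label{main:E}\\
\|X-\Xl\|_m\le C\ep\delta,\qquad \|(\cP v)\circ X-\vl\circ\Xl\|_m\le C\ep\delta\|\cP v_0\|_m.\label{main:L}
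\end{gather}
Scalars $\theta,\widetilde\theta$ transported by $v,\vl$ from the same datum satisfy $\|\theta-\widetilde\theta\|_{m-1}\le C\ep\delta\|\theta_0\|_m$. In case {\rm(II)}, $C$ depends also on $T$ and $M$.
\end{theorem}

\begin{remark}
In particular \eqref{Cheng} holds, under its original hypotheses, with $m-1$ in place of $m-3$. To see this, scale $E_0$ to a small fixed value and take $\delta=\max\{\ep,\|\cL U_0\|_{m-1}\}$, which is at most $C\ep(E_{t,0}+E_0^2)$ by \eqref{Euler}. For $N=2$ the solution $\vl$ is global, so (II) covers every finite $T$.
\end{remark}

Neither the rate nor the norm in \eqref{main:E} can be improved, in any domain.

\begin{theorem}\label{thm:sharp}
Let $s\in[0,m]$. There are $c,C>0$ such that, for all small $\ep$ and all $\delta\in[\ep,1]$,
\[
c(\ep\delta)^{\min\{1,m-s\}}\le\sup_{U_0\in\cD_m(\ep,\delta)}\ \sup_{[0,T^*]}\|\cP v-\vl\|_s\le C(\ep\delta)^{\min\{1,m-s\}}.
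\]
\end{theorem}

Thus second order accuracy beyond well-prepared data requires a different comparison. Let $\varrho_*$ be the spatial mean of $\varrho$, which is conserved, and let $\sigma=\varrho/\varrho_*-1$. The \emph{acoustic displacement} $\zeta$ is the tangent gradient field with $\dv\zeta=-\sigma$. For vector fields $a,b$ and a map $Y$, define
\[
A_ab=\cP\Big(a\cn b-\sum_ka_k\nabla b_k\Big),\qquad [a,b]=a\cn b-b\cn a,\qquad Y^*b=\sum_k(b_k\circ Y)\nabla Y_k .
\]
For $N=3$ we have $A_ab=\cP(\curl b\times a)$. Let $\Phi$ be the time-one flow of the field $\zeta(0)$, and let $\vh$ solve \eqref{inc} with
\[
\vh(0)=\cP(\Phi^*v_0).
\]
If the initial density is constant, then $\vh=\vl$. For $0\le k\le m-2$, the corrected error is
\[
\cE_k=\sup_{[0,T]}\|\cP v+A_\zeta v-\vh\|_k .
\]

\begin{theorem}\label{thm:sqrt}
In both cases of Theorem \ref{thm:main}, $\vh$ exists on $[0,T]$, and
\[
\cE_{m-2}\le C(\ep^2+\ep\delta^2),\qquad \sup_{[0,T]}\big\|\ave{\cP v-\vh}\big\|_k\le C(\ep^2+\cE_k)\quad(0\le k\le m-2).
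\]
In particular both errors are $O(\ep^2)$ when $\delta\le\sqrt\ep$.
\end{theorem}

What happens for $\delta\gg\sqrt\ep$ depends on the domain. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the positive Neumann eigenvalues of $-\Delta$, with real orthonormal eigenfunctions $\phi_j$. Put
\[
\mu_j=\sqrt{\lambda_j},\qquad e_j=\mu_j^{-1}\nabla\phi_j,\qquad Z_{ij}=\cP[e_i,e_j].
\]
We call $\Omega$ \emph{resonant} if $Z_{ij}\ne0$ for some pair with $\lambda_i=\lambda_j$. Domains with simple spectrum, which are generic \cite{He}, are not resonant.

\begin{theorem}\label{thm:spec}
Consider case {\rm(I)}.
\begin{enumerate}
\item[(a)] If $\Omega$ is not resonant, then $\cE_0\le C_\eta\ep^2+\eta\ep\delta^2$ for every $\eta>0$. In particular $\cE_0=o(\ep)$, uniformly over ill-prepared data.
\item[(b)] If $\Omega$ is resonant, then each class $\cD_m(\ep,\delta)$ contains data such that every solution $u$ of \eqref{inc} with $\sup_{[0,T^*]}\|u\|_3\le M$ satisfies
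\[
\sup_{[0,T^*]}\big\|\ave{\cP v-u}\big\|_0\ge c_M\ep\delta^2-C_M\ep^2,\qquad c_M>0.
\]
\item[(c)] The following statements are equivalent.
\begin{enumerate}
\item[(c1)] For every integer $k\ge0$ there are $m$ and $C$ such that $\cE_k\le C\ep^2$ for all small $\ep$ and all $U_0\in\cD_m(\ep,1)$.
\item[(c2)] For every integer $k\ge0$ there are $\gamma$ and $C$ such that
$\|Z_{ij}\|_k\le C\lambda_j^\gamma(\lambda_j-\lambda_i)$ for all $i<j$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:ex}
{\rm(i)} Disks, annuli and all solids of revolution are resonant. {\rm(ii)} A planar domain is resonant if and only if it has a multiple Neumann eigenvalue. {\rm(iii)} Condition {\rm(c2)} fails in every convex planar domain whose boundary has positive curvature.
\end{proposition}

So in a disk or a ball, no bounded family of incompressible solutions improves the threshold $\sqrt\ep$. In the plane, $o(\ep)$ accuracy for ill-prepared data holds exactly when the Neumann spectrum is simple.

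\subsection{Literature}
The incompressible limit for well-prepared data goes back to Ebin \cite{Eb77,Eb82} and Klainerman and Majda \cite{KM}. For bounded domains see also Schochet \cite{Sc86} and, for ill-prepared data, Secchi \cite{Se}. The closest results to ours are Cheng's: the rate $O(\ep)$ for ill-prepared data in \cite{Ch12}, and \eqref{Cheng}. Both are in $H^{m-3}$. Later rate estimates include \cite{CJS} for magnetohydrodynamics and \cite{OW} for the viscous anelastic limit. On a torus, expansions with correctors were obtained under small divisor conditions by Schochet \cite{Sc94} and Gallagher \cite{Ga}. Condition (c2) is of that kind, but here it is also shown to be necessary.

Several ideas below are borrowed. We use the uniform estimates of \cite{Ch14}, and its device of moving a time integral of the forcing into the unknown. That Lagrangian variables avoid a loss of derivatives was found by Ebin and Marsden \cite{EM}. Ebin \cite{Eb82} and Disconzi and Ebin \cite{DE} used these variables to prove convergence in the top norm for convergent families of well-prepared data. By Theorem \ref{thm:sharp}, that convergence is not uniform on bounded sets in Eulerian variables. Our examples for it use the mechanism familiar from non-uniform dependence on data \cite{HM}.

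Pulling the momentum back by the wave displacement is the basis of Lagrangian mean theory \cite{AM,GV}. The resulting transport of vorticity by a Stokes drift is due to Craik and Leibovich \cite{CL}. For sound waves it was derived by asymptotic expansion by Vladimirov and Ilin \cite{VI}. The quasimodes in the Appendix are the classical whispering gallery modes \cite{BaBu}.

\subsection{Circulation and drift}
By Kelvin's theorem, $\cP v$ is determined by the initial data and the flow map. Sound of amplitude $\delta$ moves particles only by $O(\ep\delta)$, and this displacement is one derivative smoother than the velocity. These two facts give the Main Theorem. Once the displacement is removed, what remains up to $O(\ep^2)$ is transport by the Stokes drift
\begin{equation}\label{def:S}
S=\tfrac12\cP[\zeta,\pt\zeta]=O(\ep\delta^2).
\end{equation}
Its time integral is governed by pairs of acoustic modes with equal or nearly equal frequencies.

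Section \ref{sec:proj} sets up the slow and fast equations. Sections \ref{sec:circ} and \ref{sec:ave} prove the error estimates under an a priori bound, which Section \ref{sec:unif} justifies. Section \ref{sec:end} completes the proofs of the theorems. Proposition \ref{prop:ex} is proved in the Appendix.

\begin{remark}\label{rem:tools}
We write $a\lsm b$ for $a\le Cb$ with $C$ independent of $\ep$, $\delta$ and the data. The following facts are standard; see \cite{BB,Ta}. First, $\|fg\|_k\lsm\|f\|_{\max\{k,2\}}\|g\|_k$ and $\|fg\|_k\lsm\|f\|_{k+1}\|g\|_{k+1}$ for integers $k\ge0$. Second, $\cP$ and $\cQ$ are bounded on every $H^k$, and for $k\ge1$
\begin{equation}\label{divcurl}
\|z\|_k\lsm\|\dv z\|_{k-1}+\|\curl z\|_{k-1}+\|z\cdot\nm\|_{H^{k-1/2}(\pa\Omega)}+\|\cP z\|_0 .
\end{equation}
Third, call a diffeomorphism $Y$ of $\overline\Omega$ \emph{controlled} if $\|Y\|_m\lsm1$ and $\det\nabla Y\gtrsim1$. Then $\|f\circ Y\|_k\lsm\|f\|_k$ for $0\le k\le m$. Inverses and compositions of controlled maps are controlled. So is the flow of a tangent field bounded in $C([0,T];H^m)$.
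\end{remark}

\section{\bf Slow and Fast Dynamics}\label{sec:proj}

Write $w=\cP v$ and $q=\cQ v$. In Sections \ref{sec:proj}--\ref{sec:ave} we assume that $U,\vl\in C([0,T];H^m)$ and that on $[0,T]$
\begin{equation}\label{apriori}
\|U\|_m+\|\vl\|_m\le K,\qquad\|\cL U\|_{m-1}\le K\delta,\qquad \varrho,\,p'(\varrho)\in[\tfrac12,2].
\end{equation}
In these sections constants may depend on $K$ and on an upper bound for $T$.

\subsection{The slow equation}
The Lie derivative of the one-form $b$ along $a$ is $a\cn b+\sum_kb_k\nabla a_k$, and its Leray projection is $A_ab$. Lie derivatives map gradients to gradients. Hence
\begin{equation}\label{Lie}
A_a\cP=A_a,\qquad A_aA_b-A_bA_a=A_{[a,b]}.
\end{equation}
For $0\le k\le m-1$ the product inequalities give
\begin{equation}\label{es:A}
\|A_ab\|_k\lsm\min\big\{\|a\|_{\max\{k,2\}}\|b\|_{k+1},\ \|a\|_k\|b\|_m,\ \|a\|_{k+1}\|b\|_{k+2}\big\}.
\end{equation}
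The pressure term in \eqref{Euler} is a gradient, so
\begin{equation}\label{slow}
\pt w+A_vw=0,\qquad\pt\vl+A_{\vl}\vl=0.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $a$ be tangent and bounded in $C([0,T];H^m)$, and let $0\le k\le m$. If $z=\cP z\in C([0,T];H^{\max\{k,1\}})$ solves $\pt z+A_az=g$, then $\|z(t)\|_k\lsm\|z(0)\|_k+\int_0^t\|g\|_k$.
\end{lemma}
\begin{proof}
The Lie derivative form of $A_a$ and an integration by parts give $|\langle A_az,z\rangle|\lsm\|\nabla a\|_{L^\infty}\|z\|_0^2$. This settles $k=0$. For $k\ge1$, the vorticity $\omega=\curl z$ solves
\[
\pt\omega+a\cn\omega=\curl g-(\dv a)\omega+\omega\cn a,
\]
without the last term if $N=2$. Integrate along the flow of $a$, take $H^{k-1}$ norms, and apply Gronwall's inequality and \eqref{divcurl}.
\end{proof}

In particular
\begin{equation}\label{es:w}
\|w\|_k+\|\vl\|_k\lsm\|w_0\|_k\quad(0\le k\le m),\qquad\|\pt w\|_{m-1}\lsm1.
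\end{equation}

\subsection{The fast equation}
The operator $L=-\nabla\dv$ is self-adjoint on $\cQ L^2$, and its domain consists of the tangent gradients in $H^2$. The fields $e_j$ form an orthonormal basis of $\cQ L^2$, and $Le_j=\lambda_je_j$. Neumann regularity gives $\|L^{-1}f\|_{k+2}\lsm\|f\|_k$ for $f=\cQ f$. By \eqref{apriori}, \eqref{divcurl} and Poincar\'e's inequality,
\begin{equation}\label{es:fast}
\|q\|_m\lsm\delta,\qquad\|\sigma\|_m+\|\zeta\|_{m+1}\lsm\ep\delta .
\end{equation}
The continuity equation says that $\dv\pt\zeta=\dv((1+\sigma)v)$. Therefore
\begin{equation}\label{zeta:t}
\pt\zeta=\cQ((1+\sigma)v)=q+\cQ(\sigma v).
\end{equation}
Let $h=\ep/\sqrt{p'(\varrho_*)}$, which is comparable to $\ep$. Since $L\zeta=\nabla\sigma$, the momentum equation in conservation form gives
\begin{equation}\label{wave}
\pt^2\zeta+h^{-2}L\zeta=R:=-\cQ\dv\big((1+\sigma)v\otimes v\big)-\ep^{-2}\big(p'(\varrho)-p'(\varrho_*)\big)\nabla\sigma .
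\end{equation}
By \eqref{es:fast},
\begin{equation}\label{es:R}
\|R\|_{m-1}\lsm1,\qquad\|R+\cQ(w\cn w)\|_{m-1}\lsm\delta .
\end{equation}
Integrating \eqref{wave} in time yields $\|L\ave\zeta\|_{m-1}\lsm\ep^2$. Thus, for every $\delta$,
\begin{equation}\label{es:avezeta}
\|\ave\zeta\|_{m+1}\lsm\ep^2 .
\end{equation}

\section{\bf Pointwise-in-time Error Estimates Using Circulation}\label{sec:circ}

The map $Y=X\circ\Xl^{-1}$ is controlled. Write $Y=\id+y$, so that $\|y\|_m$ and $\|X-\Xl\|_m$ are comparable. We have
\begin{equation}\label{shift}
\|f\circ Y-f\|_k\lsm\|y\|_m\|f\|_{k+1}\qquad(0\le k\le m).
\end{equation}
This is immediate unless $\|y\|_m$ is small. In that case extend $f$ and $y$ to $\mathbb R^N$, and use $f\circ Y-f=\int_0^1y\cdot(\nabla f)\circ(\id+sy)\,ds$.

The next lemma is the step at which no derivative is lost.

\begin{lemma}\label{lem:Kelvin}
At each time, $\|w\circ Y-\vl\|_m\lsm\|y\|_m\|w\|_m$.
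\end{lemma}
\begin{proof}
Pull-backs preserve gradients, and
$\pt(X^*v)=X^*(\pt v+v\cn v+\frac12\nabla|v|^2)$. Hence $X^*w-w_0$ is a gradient, and likewise so is $\Xl^*\vl-w_0$. Subtracting and pulling back by $\Xl^{-1}$, we find $\vl=\cP(Y^*w)$.

Let $b=w\circ Y$ and $z=b-\vl$. Since $Y^*w=b+\sum_kb_k\nabla y_k$,
\[
\cP z=-\cP\sum_kb_k\nabla y_k,\qquad\curl z=-\sum_k\nabla b_k\times\nabla y_k .
\]
The field $w$ is divergence free and tangent, and $Y$ preserves $\pa\Omega$. Therefore
\[
\dv z=\sum_{i,k}\big((\pa_kw_i)\circ Y\big)\pa_iy_k,\qquad z\cdot\nm=b\cdot(\nm-\nm\circ Y)\ \text{ on }\pa\Omega .
\]
Extend $\nm$ smoothly to $\overline\Omega$. Then $\|\nm-\nm\circ Y\|_m\lsm\|y\|_m$ by \eqref{shift}. As $H^{m-1}$ and $H^m$ are algebras, each term on the right of \eqref{divcurl} with $k=m$ is $\lsm\|y\|_m\|w\|_m$.
\end{proof}

\begin{theorem}\label{thm:circ}
Under \eqref{apriori},
\[
\|y\|_m\lsm\ep\delta,\qquad\|w\circ Y-\vl\|_m+\|w-\vl\|_{m-1}\lsm\ep\delta\|w_0\|_m .
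\]
\end{theorem}
\begin{proof}
By \eqref{zeta:t},
\[
\pt\big(X-\Xl-\zeta\circ X\big)=(w\circ Y-\vl)\circ\Xl-\big(\cQ(\sigma v)+v\cn\zeta\big)\circ X .
\]
By \eqref{es:fast}, both $\zeta\circ X$ and the last term are $O(\ep\delta)$ in $H^m$. Here we use the $H^{m+1}$ bound on $\zeta$. Lemma \ref{lem:Kelvin} now gives $\|y(t)\|_m\lsm\ep\delta+\int_0^t\|y\|_m$, and Gronwall's inequality gives the first claim. The second follows from Lemma \ref{lem:Kelvin}, \eqref{shift} and \eqref{es:w}.
\end{proof}

\section{\bf Error Estimates Using Time-averages of the Stokes Drift}\label{sec:ave}

\subsection{Removing the acoustic displacement}
Put $r=A_\zeta w$ and $W=w+r$. Then $\|r\|_{m-1}\lsm\ep\delta$ and $\cE_k=\sup\|W-\vh\|_k$. We measure oscillating forces by
\[
\wk g_k=\inf\Big\{\sup_{[0,T]}\big(\|g_1\|_{k+1}+\|g_2\|_k\big):\ g=\pt g_1+g_2\Big\},
\]
where $g_1,g_2$ are continuous in time with values in these spaces. Recall $S$ from \eqref{def:S}.

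\begin{lemma}\label{lem:normal}
We have $\|\ave r\|_{m-2}\lsm\ep^2$, and
\begin{equation}\label{eq:W}
\pt W+A_wW+A_rw=g,\qquad\text{where}\quad\wk g_{m-2}\lsm\ep^2+\ep\delta^2,\quad\wk{g+A_Sw}_{m-3}\lsm\ep^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from $r=\pt(A_{\ave\zeta}w)-A_{\ave\zeta}\pt w$ and \eqref{es:avezeta}. By \eqref{slow},
\[
\pt W=-A_ww-A_qw+A_{\pt\zeta}w-A_\zeta A_ww-A_\zeta A_qw .
\]
Adding $A_wW+A_rw$ and using \eqref{Lie} and \eqref{zeta:t}, we get
\begin{gather*}
g=A_{\ell(\zeta,w)}w+g',\qquad g'=A_{\cQ(\sigma q)}w-A_\zeta A_qw,\\
\ell(a,b)=A_ab-[a,b]-\cQ(b\dv a).
\end{gather*}
The map $\ell$ is bilinear, and $\|\ell(a,b)\|_k\lsm\|a\|_m\|b\|_{k+1}$ for $k\le m-1$. Write
\[
A_{\ell(\zeta,w)}w=\pt\big(A_{\ell(\ave\zeta,w)}w\big)-A_{\ell(\ave\zeta,\pt w)}w-A_{\ell(\ave\zeta,w)}\pt w .
\]
Then \eqref{es:A}, \eqref{es:w} and \eqref{es:avezeta} give $\wk{A_{\ell(\zeta,w)}w}_{m-2}\lsm\ep^2$. Also $\|g'\|_{m-2}\lsm\ep\delta^2$ by \eqref{es:fast}. This proves the first bound on $g$.

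For the second, replace $q$ by $\pt\zeta$ in $g'$. By \eqref{zeta:t} this costs $O(\ep^2)$ in $H^{m-2}$. The tangent fields $\sigma\pt\zeta-\zeta\pt\sigma$ and $[\zeta,\pt\zeta]$ have the same divergence, hence the same image under $\cQ$. Together with \eqref{Lie}, this gives
\[
2\cQ(\sigma\pt\zeta)=\pt\cQ(\sigma\zeta)+\cQ[\zeta,\pt\zeta],\qquad 2A_\zeta A_{\pt\zeta}=\pt(A_\zeta^2)+A_{[\zeta,\pt\zeta]} .
\]
With $B=\frac12(A_{\cQ(\sigma\zeta)}-A_\zeta^2)$ we conclude that
\[
A_{\cQ(\sigma\pt\zeta)}w-A_\zeta A_{\pt\zeta}w=-A_Sw+\pt(Bw)-B\pt w .
\]
Finally, $\|Bw\|_{m-2}+\|B\pt w\|_{m-3}\lsm\ep^2$.
\end{proof}

\subsection{Comparison with the corrected solution}
Let $\Phi_s$ be the flow of $\zeta_0=\zeta(0)\in H^{m+1}$. Then $w^s=\cP(\Phi_s^*w_0)\in H^m$ solves $\pa_sw^s=A_{\zeta_0}w^s$, and $w^1=\vh(0)$. Lemma \ref{lem:lin} and Taylor's formula in $s$ give
\begin{equation}\label{es:vh0}
\|\vh(0)\|_m\lsm\|w_0\|_m,\qquad\|\vh(0)-w_0\|_{m-1}\lsm\ep\delta,\qquad\|\vh(0)-W(0)\|_{m-2}\lsm\ep^2 .
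\end{equation}
The constants here depend only on the bounds at $t=0$. The difference $d=\vh-\vl$ solves $\pt d+A_{\vh}d=-A_d\vl$. Hence, by Lemma \ref{lem:lin} and Gronwall's inequality,
\begin{equation}\label{es:vh}
\|\vh-\vl\|_{m-1}\lsm\ep\delta\qquad\text{as long as }\|\vh\|_m\le K .
\end{equation}

\begin{theorem}\label{thm:ave}
Assume \eqref{apriori}, and that $\|\vh\|_m\le K$ on $[0,T]$. Then $\cE_{m-2}\lsm\ep^2+\ep\delta^2$, and
\begin{align}
\cE_k&\lsm\ep^2+\sup_{[0,T]}\|\ave S\|_{k+1}&&(0\le k\le m-3),\label{E:S}\\
\sup_{[0,T]}\|\ave{A_Sw}\|_{k-1}&\lsm\ep^2+\cE_k&&(1\le k\le m-2).\label{S:E}
\end{align}
\end{theorem}
\begin{proof}
By \eqref{eq:W}, the difference $z=W-\vh$ solves
\begin{equation}\label{eq:z}
\pt z+A_wz+A_z\vh=g-A_r(w-\vh).
\end{equation}
Theorem \ref{thm:circ} and \eqref{es:vh} give $\|A_r(w-\vh)\|_{m-2}\lsm\ep^2$. Let $g=\pt g_1+g_2$; after applying $\cP$ we may assume $g_i=\cP g_i$. Then
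\[
(\pt+A_w)(z-g_1)=g_2-A_wg_1-A_z\vh-A_r(w-\vh).
\]
Lemma \ref{lem:lin}, \eqref{es:A}, \eqref{es:vh0} and Gronwall's inequality yield $\cE_k\lsm\ep^2+\wk g_k$ for $k\le m-2$. With Lemma \ref{lem:normal} this gives the first claim.

Next, $A_Sw=\pt(A_{\ave S}w)-A_{\ave S}\pt w$. So \eqref{es:A} gives $\wk{A_Sw}_k\lsm\sup\|\ave S\|_{k+1}$ for $k\le m-3$, and \eqref{E:S} follows. For \eqref{S:E}, integrate \eqref{eq:z} in time and use the last bound in \eqref{eq:W}.
\end{proof}

\subsection{The drift in terms of acoustic modes}
Set $D=h\pt$ and $\xi=\zeta/h$. Then
\begin{equation}\label{eq:xi}
D^2\xi+L\xi=hR,\qquad S=\tfrac h2\cP[\xi,D\xi],\qquad\|\xi\|_m+\|D\xi\|_m\lsm\delta .
\end{equation}
Let $a_j,b_j,R_j$ be the coefficients of $\xi,D\xi,R$ along $e_j$. They satisfy $Da_j=b_j$ and $Db_j=-\lambda_ja_j+hR_j$. For $\Gamma_{ij}=a_ib_j-a_jb_i$, direct differentiation gives
\begin{gather}
(\lambda_j-\lambda_i)\Gamma_{ij}=h\,\pt\big(2b_ib_j+(\lambda_i+\lambda_j)a_ia_j\big)-2h(R_ib_j+R_jb_i),\label{nonres}\\
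\pt\Gamma_{ij}=a_iR_j-a_jR_i\qquad\text{if }\lambda_i=\lambda_j .\label{res}
\end{gather}

\begin{lemma}\label{lem:modes}
For every $\eta>0$ and every sufficiently large $J$, depending on $\eta$,
\[
\Big\|\ave S(t)-\frac h2\sum_{i<j\le J,\ \lambda_i=\lambda_j}\ave{\Gamma_{ij}}(t)Z_{ij}\Big\|_1\le\eta t\ep\delta^2+C_J\ep^2 .
\]
If $\lambda_i=\lambda_j$, then $|\Gamma_{ij}(t)-\Gamma_{ij}(0)|\lsm t\delta^2+\ep$.
\end{lemma}
\begin{proof}
Let $\Pi_J$ be the projection onto the span of $e_1,\dots,e_J$. On the domain of $L$, with the $H^2$ norm, $\Pi_J\to1$ strongly. By compactness the convergence is uniform on $H^3$-bounded subsets. Since $\|[a,b]\|_1\lsm\|a\|_2\|b\|_2$, for large $J$ we have
\[
\Big\|S-\frac h2\sum_{i<j\le J}\Gamma_{ij}Z_{ij}\Big\|_1\le\eta\ep\delta^2 .
\]
If $\lambda_i\ne\lambda_j$, then $|\ave{\Gamma_{ij}}|\le C_J\ep$ by \eqref{nonres}. This proves the first claim.

In \eqref{res}, replacing $R$ by $-\cQ(w\cn w)$ costs $O(\delta^2)$, by \eqref{es:R}. We have $\|\pt(w\cn w)\|_0\lsm1$, and $|\ave{a_i}|+|\ave{a_j}|\lsm\ep$ by \eqref{es:avezeta}. An integration by parts in time gives the second claim.
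\end{proof}

\begin{lemma}\label{lem:dioph}
Suppose that $\|Z_{ij}\|_{k+1}\lsm\lambda_j^\gamma(\lambda_j-\lambda_i)$ for all $i<j$, with integers $k,\gamma\ge0$. If $m\ge\max\{k+3,2\gamma+7\}$, then $\|\ave S\|_{k+1}\lsm\ep^2$.
\end{lemma}
\begin{proof}
The field $\xi$ need not lie in the domain of high powers of $L$, so we first modify it. Let $n=\gamma+3$, so that $2n+1\le m$. Repeated use of \eqref{Euler} gives $\|D^lU\|_{m-l}\lsm1$ for $l\le m$. By \eqref{zeta:t} and \eqref{wave},
\[
\|D^l\xi\|_0\lsm1\quad(l\le m+1),\qquad\|D^lR\|_{m-1-l}\lsm1\quad(l\le m-1).
\]
Put $\Theta=-L^{-1}D^2$ and $\xi^\sharp=\Theta^n\xi$. Equation \eqref{eq:xi} reads $\xi-\Theta\xi=hL^{-1}R$, so
$\xi-\xi^\sharp=hL^{-1}\sum_{l<n}\Theta^lR$. Therefore $\xi-\xi^\sharp$ and $D(\xi-\xi^\sharp)$ are $O(\ep)$ in $H^m$, and
\[
S=\tfrac h2\cP[\xi^\sharp,D\xi^\sharp]+O(\ep^2)\quad\text{in }H^{m-1}.
\]
Moreover $D^2\xi^\sharp+L\xi^\sharp=h\Theta^nR$. The $j$-th coefficients of $\xi^\sharp$, $D\xi^\sharp$ and $\Theta^nR$ are $O(\lambda_j^{-n})$. Applying \eqref{nonres} to $\xi^\sharp$, we get
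$(\lambda_j-\lambda_i)|\ave{\Gamma^\sharp_{ij}}|\lsm\ep\lambda_j(\lambda_i\lambda_j)^{-n}$. Consequently
\[
\|\ave S\|_{k+1}\lsm\ep^2+\ep^2\sum_{i<j}\lambda_j^{-2}\lambda_i^{-n}.
\]
The sum is finite by Weyl's law, since $N\le3$.
\end{proof}

\section{\bf Bounds Independent of $\ep$}\label{sec:unif}

We quote the following result, whose existence part rests on \cite{Sc86}.

\begin{proposition}[{\cite[Theorem 4.6]{Ch14}}]\label{prop:Cheng}
There are $E^\sharp,T^\sharp,C^\sharp>0$ with the following property. If $U_0$ is compatible, $\|U_0\|_m\le K_0$ and $\ep\le\min\{1/2,E^\sharp/K_0\}$, then \eqref{Euler} has a unique solution $U\in C([0,T^\sharp/K_0];H^m)$, and
\[
\|U\|_m\le C^\sharp K_0,\qquad\|\cL U\|_{m-1}\le C^\sharp\big(\|\cL U_0\|_{m-1}+\ep K_0^2\big).
\]
\end{proposition}

In \cite{Ch14} the last bound is written with $\ep(E_{t,0}+E_0^2)$. By \eqref{Euler}, this quantity is $\lsm\|\cL U_0\|_{m-1}+\ep E_0^2$. A solution in this class is compatible at every time, so the proposition can be iterated.

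For \eqref{inc} we use the classical theory \cite[Chapter 17, \S3]{Ta}. The lifespan in $H^m$ is bounded below in terms of $\|u(0)\|_m$. The solution continues while its $C^1$ norm is bounded, and
\begin{equation}\label{tame}
\|u(t)\|_m\le C\|u(0)\|_m\exp\Big(C\int_0^t\|u\|_{C^1}\Big).
\end{equation}

\begin{theorem}\label{thm:unif}
For suitable $T^*,\ep^*,\delta^*$, in both cases {\rm(I)} and {\rm(II)} the solutions $U,\vl,\vh$ exist on $[0,T]$ and satisfy \eqref{apriori} and $\|\vh\|_m\le K$. The constant $K$ is independent of $\ep$, $\delta$ and the data.
\end{theorem}
\begin{proof}
Case (I) follows from Proposition \ref{prop:Cheng}, \eqref{es:vh0} and local existence for \eqref{inc}.

Consider (II). By Remark \ref{rem:tools} there are $c_0,C_0$, depending only on $m$ and $\Omega$, such that $\|f\|_m\le C_0\|f\circ Y\|_m$ whenever $\|Y-\id\|_m\le c_0$. Set $K_0=C_0(M+1)+2$ and $t_1=T^\sharp/K_0$.

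Suppose that $U$ exists with $\|U\|_m\le K_0$ on $[0,jt_1]$, where $jt_1<T$. This is true for $j=0$. Apply Proposition \ref{prop:Cheng} at the times $0,t_1,\dots,jt_1$. There are at most $1+T/t_1$ steps, and $\ep\le\delta\le\delta^*$. So for small $\delta^*$, the solution extends to $T'=\min\{(j+1)t_1,T\}$, and \eqref{apriori} holds on $[0,T']$ with $K=K(T,M)$.

Decrease $\delta^*$, in a way that depends only on $T$ and $M$. Then Theorem \ref{thm:circ} gives $\|Y-\id\|_m\le c_0$ and $\|w\circ Y-\vl\|_m\le1$. Hence $\|w\|_m\le C_0(M+1)$. The mean of $\rho$ is conserved, and its norm is at most $1$. The rest of $\rho$, together with $q$, has norm $O(\delta)\le1$. Thus $\|U\|_m\le K_0$ on $[0,T']$, and induction reaches $T$.

Finally, as long as $\|\vh-\vl\|_{C^1}\le1$, inequality \eqref{tame} bounds $\|\vh\|_m$ in terms of $T$ and $M$. Then \eqref{es:vh} and interpolation give
$\|\vh-\vl\|_{C^1}\lsm\|\vh-\vl\|_{m-1/4}\lsm(\ep\delta)^{1/4}$. For small $\delta^*$ this is less than $1/2$, and a continuity argument finishes the proof.
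\end{proof}

The lower bounds require compatible data close to given eigenfunctions.

\begin{lemma}\label{lem:comp}
There is $c_1>0$ with the following property. Let $U_*=(\phi,w_*+\nabla\psi)$, where $\phi,\psi$ are Neumann eigenfunctions and $w_*=\cP w_*$. If $\|U_*\|_m\le c_1$ and $\|\cL U_*\|_{m-1}\le\delta/2$, then there is $U_0\in\cD_m(\ep,\delta)$ with $\|U_0-U_*\|_m\le\ep$.
\end{lemma}
\begin{proof}
In the unknown $V=\ep U$ and the time $t/\ep$, system \eqref{Euler} does not contain $\ep$. Compatibility is then an equation $G(V)=0$. Here $G$ is a smooth map from a neighborhood of $0$ in $H^m$ to $\prod_{k<m}H^{m-k-1/2}(\pa\Omega)$, and $G(0)=0$.

The $k$-th component of $G'(0)V$ is the normal trace of the velocity part of $(-\cL)^kV$. For $V=(f_1,\nabla f_2)$ these components are
\[
\pa_\nm f_2,\quad-\pa_\nm f_1,\quad\pa_\nm\Delta f_2,\quad-\pa_\nm\Delta f_1,\ \dots
\]
Each $\pa_\nm\Delta^l$ equals $\pa_\nm^{2l+1}$ plus terms with fewer normal derivatives. So $G'(0)$ is onto, by the trace theorem. By the implicit function theorem, the zero set of $G$ near $0$ is a smooth graph over $\ker G'(0)$, tangent to this kernel at $0$.

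The kernel contains $\ep U_*$. Hence there are compatible data with $\|U_0-U_*\|_m\le C\ep\|U_*\|_m^2$. Take $c_1$ small and recall that $\ep\le\delta$.
\end{proof}

\section{\bf Proofs of the Theorems and Concluding Remarks}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sqrt}]
By Theorem \ref{thm:unif}, the results of Sections \ref{sec:circ} and \ref{sec:ave} apply. Theorem \ref{thm:circ} gives \eqref{main:E}, and after composition with $\Xl$ it gives \eqref{main:L}. For the scalars we have $\theta=\theta_0\circ X^{-1}$ and $\widetilde\theta=\theta\circ Y$, so \eqref{shift} applies. Theorem \ref{thm:sqrt} follows from Theorem \ref{thm:ave} and the bound on $\ave r$ in Lemma \ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound follows from \eqref{main:E}, \eqref{es:w} and interpolation.

For the lower bound, assume that $0\in\Omega$. Take $\psi\in C_c^\infty(\Omega)$ equal to $x_1$ on a ball centered at $0$. Take a smooth divergence free field $V\ne0$ supported in this ball, and let $b=\pa_1^mV$. For $1\le\nu\le1/(\ep\delta)$ put
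\[
\rho_0=0,\qquad q_0=\alpha\delta\nabla\psi,\qquad w_0(x)=\alpha\nu^{N/2-m}b(\nu x).
\]
These data vanish near $\pa\Omega$, so they are compatible. For a small fixed $\alpha>0$ they belong to $\cD_m(\ep,\delta)$. By \eqref{es:w}, $\|w\|_k+\|\vl\|_k\lsm\nu^{k-m}$ for $0\le k\le m$. Also $A_{q_0}w_0=\alpha\delta\pa_1w_0$, so \eqref{slow} gives
\[
\pt(w-\vl)+\alpha\delta\pa_1w_0=-A_{q-q_0}w-A_{q_0}(w-w_0)-A_{w-\vl}w-A_{\vl}(w-\vl).
\]
Let $0\le t\le\tau\ep$ with $\tau\le1$. From $\|\pt v\|_2\lsm\delta/\ep$ we get $\|q-q_0\|_2\lsm\tau\delta$. From
$\|\pt w\|_1\lsm\|v\|_2\|w\|_2\lsm(\delta+\nu^{-1})\nu^{2-m}$ we get $\|w-w_0\|_1\lsm\tau\nu^{1-m}$. By \eqref{main:E}, $\|w-\vl\|_2\lsm\ep\delta$. Hence, by \eqref{es:A}, the right side above is $O((\tau+\ep)\delta\nu^{1-m})$ in $L^2$.

Fix $\tau$ small, and test with $f(x)=\nu^{N/2}(\pa_1b)(\nu x)$. For small $\ep$, at $t=\tau\ep$ we obtain
\[
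|\langle w-\vl,f\rangle|\gtrsim\ep\delta\nu^{1-m}.
\]
On the other hand, $|\langle z,f\rangle|\lsm\nu^{-s}\|z\|_s$ for every $z$. This is clear for $s=0$, follows by integration by parts for $s=m$, and holds in between by interpolation. Thus $\|w-\vl\|_s\gtrsim\ep\delta\nu^{s+1-m}$. Choose $\nu=1$ if $s\le m-1$, and $\nu=1/(\ep\delta)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
(a) The sum in Lemma \ref{lem:modes} vanishes. Apply \eqref{E:S} with $k=0$.

(b) \emph{Choice of data.} Call a field \emph{rigid} if its gradient is antisymmetric. Part (i) of the Appendix shows that a resonant domain has a pair $i<j$ with $\lambda_i=\lambda_j$ for which $Z=Z_{ij}$ is not rigid. In suitable Cartesian coordinates, $0\in\Omega$ and $\pa_1Z_1(0)\ne0$.

Let $w_*=(\pa_2f,-\pa_1f,0)$, where $f=f_0(x_1/l,x_2/l^2,x_3/l)$ and $0\ne f_0\in C_c^\infty$. The third entries are omitted if $N=2$. For small $l$ the first component of $w_*$ dominates in $L^2$, so
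\[
\langle Z,w_*\cn w_*\rangle=-\langle w_*\cn Z,w_*\rangle\ne0 .
\]
Fix such an $l$. Apply Lemma \ref{lem:comp} to $\alpha(\delta\mu_i\phi_i,\,w_*+\delta e_j)$, with $\alpha>0$ small and fixed. Note that $-\dv e_i=\mu_i\phi_i$, $\varrho_*=1+O(\ep)$ and $h=\ep+O(\ep^2)$. Therefore
\[
\xi(0)=\alpha\delta e_i+O(\ep),\qquad D\xi(0)=\alpha\delta e_j+O(\ep),\qquad w_0=\alpha w_*+O(\ep).
\]
So $\Gamma_{ij}(0)=\alpha^2\delta^2+O(\ep)$, while $\Gamma_{i'j'}(0)=O(\ep)$ for all other pairs $i'<j'$. By Lemma \ref{lem:modes},
\begin{equation}\label{S:res}
\big\|\ave S(t)-\tfrac12\alpha^2t\ep\delta^2Z\big\|_0\le\eta t\ep\delta^2+C_\eta(t^2\ep\delta^2+\ep^2).
\end{equation}

\emph{The drift changes the energy.} Rewrite \eqref{eq:W} as $\pt W+A_WW=g+A_rr$ and test with $W$. For $a,a'$ in the range of $\cP$, the expression $\langle A_ab,a'\rangle$ is antisymmetric in $a$ and $a'$. Hence $\langle A_WW,W\rangle=0$ and $-\langle A_Sw,w\rangle=\langle S,w\cn w\rangle$.

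The terms $\langle A_rr,W\rangle$ and $\langle A_Sw,r\rangle$ are $O(\ep^2)$. So is $\int_0^t\langle g+A_Sw,W\rangle$, by \eqref{eq:W}, the bound $\|\pt W\|_0\lsm1$ and an integration by parts in time. The energy of $u$ is conserved. Thus $I=\frac12(\|W\|_0^2-\|u\|_0^2)$ satisfies
\[
I(t)-I(0)=\int_0^t\langle S,w\cn w\rangle+O(\ep^2).
\]
In $L^2$ we have $S=O(\ep\delta^2)$ and $w\cn w=\alpha^2w_*\cn w_*+O(t+\ep)$. With $\chi=\frac12\alpha^4\langle Z,w_*\cn w_*\rangle\ne0$, estimate \eqref{S:res} gives
\[
|I(t)-I(0)-\chi t\ep\delta^2|\le C\eta t\ep\delta^2+C_\eta(t^2\ep\delta^2+\ep^2).
\]
Fix $\eta$ small, and then $t_0\le T^*/2$ small. It follows that
\[
|\ave I(2t_0)-2\ave I(t_0)|\ge\tfrac12|\chi|t_0^2\ep\delta^2-C\ep^2 .
\]
On the other hand, $I=\frac12\langle W-u,W+u\rangle$ and $\|\pt(W+u)\|_0\le C_M$. Integration by parts in time gives $|\ave I|\le C_M\sup\|\ave{W-u}\|_0$. Since $\|\ave r\|_0\lsm\ep^2$, part (b) follows.

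(c) Lemma \ref{lem:dioph} and \eqref{E:S} show that (c2) implies (c1).

Assume (c1), fix $k$, and take the $m\ge k+4$ that (c1) provides for $k+2$. By \eqref{S:E},
\begin{equation}\label{nec}
\sup_{[0,T^*]}\|\ave{A_Sw}\|_{k+1}\le C\ep^2\qquad\text{for all small }\ep\text{ and all }U_0\in\cD_m(\ep,1).
\end{equation}
Fix $i<j$ and a small smooth field $w_*=\cP w_*$. Elliptic regularity gives $\|\phi_i\|_m+\|e_j\|_m\lsm\mu_j^m$. So Lemma \ref{lem:comp}, with $\delta=1$, applies to
\[
U_*=(\alpha\mu_i\phi_i,\ w_*+\alpha\mu_je_j),\qquad\alpha=c\mu_j^{-m-1},
\]
where $c>0$ is independent of $i$ and $j$.

Let $\ep\to0$ with $s=t/h$ in a bounded interval. By the energy estimate for \eqref{eq:xi}, $\xi$ and $D\xi$ converge in $L^2$ to
$\alpha(e_i\cos\mu_is+e_j\sin\mu_js)$ and its $s$-derivative, uniformly in $s$. By interpolation they converge in $H^2$. Also $w\to w_*$ in $H^2$. Consequently
\[
h^{-2}\ave{A_Sw}(hs)\longrightarrow\tfrac14\alpha^2F(s)\,A_{Z_{ij}}w_*\quad\text{in }L^2,
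\]
where
\[
F(s)=\int_0^s\Big((\mu_j+\mu_i)\cos\big((\mu_j-\mu_i)s'\big)+(\mu_j-\mu_i)\cos\big((\mu_j+\mu_i)s'\big)\Big)ds' .
\]
By \eqref{nec} and weak lower semicontinuity, $\alpha^2|F(s)|\,\|A_{Z_{ij}}w_*\|_{k+1}\le C$. The constant is independent of $s$, $i$ and $j$.

If $\mu_i=\mu_j$, then $F$ is unbounded. Otherwise $\sup|F|$ is at least the root mean square of $F$, so
\[
\sup|F|\ge\frac{\mu_j+\mu_i}{\sqrt2(\mu_j-\mu_i)}\ge\frac{\lambda_j}{\sqrt2(\lambda_j-\lambda_i)}.
\]
In both cases $\|A_{Z_{ij}}w_*\|_{k+1}\lsm\lambda_j^m(\lambda_j-\lambda_i)$.

It remains to recover $Z=Z_{ij}$ from finitely many choices of $w_*$, which we take to be Leray projections of small polynomial fields. Let $\omega_*=\curl w_*$. If $N=2$, then $\curl A_Zw_*=Z\cn\omega_*$, and linear functions $\omega_*$ give the components of $Z$. If $N=3$, constant vectors $\omega_*$ give $\curl A_Zw_*=-\omega_*\cn Z$. This controls $\nabla Z$, and $Z=\cP Z$ has mean zero. In either case we obtain (c2) with $\gamma=m$.
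\end{proof}

Two questions about the Neumann problem remain open here. First, (c2) holds whenever the gaps $\lambda_{j+1}-\lambda_j$ are bounded below by a negative power of $\lambda_j$, up to a constant. Almost every rectangular box has such gaps, but we do not know a \emph{smooth} domain that satisfies (c2). Second, we have not decided whether a multiple eigenvalue always makes a three-dimensional domain resonant.

\section*{\bf Appendix}

We prove Proposition \ref{prop:ex}. If $\phi,\psi$ are Neumann eigenfunctions with the same eigenvalue, then $[\nabla\phi,\nabla\psi]$ is tangent and divergence free, so $\cP$ leaves it unchanged. For any complex function $f$, put
\[
Z(f)=[\nabla\re f,\nabla\im f]=\im\sum_k(\pa_kf)^{c}\,\nabla\pa_kf ,
\]
where the superscript $c$ denotes complex conjugation.

\smallskip
(i) \emph{Rotationally invariant domains.} We show more: some $Z_{ij}$ with $\lambda_i=\lambda_j$ is not rigid. The same conclusion then holds in every resonant domain, as used in the proof of Theorem \ref{thm:spec}(b). Indeed, a nonzero rigid tangent field generates a group of rotations that preserves the bounded set $\Omega$.

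Use polar or cylindrical coordinates $(r,\vartheta,x_3)$, and let $r_0=\sup_\Omega r$. For $n\ge2$, let $f=g(r,x_3)e^{in\vartheta}$, with $g$ real and $\|f\|_0=1$, be an eigenfunction with the least eigenvalue $\lambda$ in this angular sector. The functions $(\pa_1\pm i\pa_2)f$ have angular numbers $n\pm1$, and $\pa_3f$ has angular number $n$. Hence
\[
(n-1)|\nabla f|^2\le x_1Z_2(f)-x_2Z_1(f)\le(n+1)|\nabla f|^2 .
\]
Trial functions supported near $r=r_0$ give $\lambda\le n^2r_0^{-2}+o(n^2)$. Therefore
\[
\int_\Omega|\nabla g|^2+n^2(r^{-2}-r_0^{-2})g^2=o(n^2).
\]
So the integral of $|\nabla f|^2$ over a fixed ball compactly contained in $\Omega$ is $o(n^2)$, whereas its integral over $\Omega$ is at least $n^2r_0^{-2}$.

If $Z(f)$ were rigid, $x_1Z_2(f)-x_2Z_1(f)$ would be a polynomial of degree at most two. For such polynomials the $L^1$ norms on the ball and on $\Omega$ are equivalent. This is a contradiction for large $n$. By bilinearity, some $Z_{ij}$ from this eigenspace is not rigid.

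\smallskip
(ii) \emph{Planar domains.} Suppose that $\phi,\psi$ are independent eigenfunctions with the same eigenvalue $\lambda>0$, and that $[\nabla\phi,\nabla\psi]=0$. Take a boundary arc, with arclength $s$, on which the curvature $\kappa$ does not vanish. On this arc the bracket equals $\phi_s\psi_{ss}-\psi_s\phi_{ss}$ times the unit tangent $\mathsf t$. After shrinking the arc and changing basis, we may thus assume that $\phi$ is constant on it. The constant is nonzero, since an eigenfunction with zero Cauchy data on an arc vanishes identically.

Along the arc $\nabla\phi=0$, and so $\nabla^2\phi=-\lambda\phi\,\nm\otimes\nm$. Differentiate the identity $\nabla^2\psi\,\nabla\phi=\nabla^2\phi\,\nabla\psi$ and take antisymmetric parts. This shows that the two Hessians commute, so $\nabla^2\psi(\nm,\mathsf t)=0$ on the arc. But differentiating $\pa_\nm\psi=0$ gives $\nabla^2\psi(\nm,\mathsf t)=\pm\kappa\psi_s$. Hence $\psi$ is also constant on the arc. A nontrivial combination of $\phi$ and $\psi$ then has zero Cauchy data, a contradiction. The converse follows from the definition.

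\smallskip
(iii) \emph{Convex planar domains with $\kappa>0$.} We first recall the construction of whispering gallery quasimodes. Let $d$ be the distance to $\pa\Omega$ and $G=1-\kappa(s)d$. Near the boundary,
$\Delta=G^{-1}\pa_dG\pa_d+G^{-1}\pa_sG^{-1}\pa_s$.
Consider $H_s=-\pa_\nu^2+2\kappa(s)\nu$ on $\nu>0$, with the Neumann condition. Let $E(s)$ be its lowest eigenvalue, and $a(s,\nu)$ its positive normalized ground state, a rescaled Airy function. Put
\[
d=\beta^2\nu,\qquad\Psi=\beta^{-3}s-\tfrac12\beta^{-1}\int_0^sE ,
\]
and let $\beta\to0$ along a sequence for which $e^{i\Psi}$ is periodic on $\pa\Omega$. Taylor expansion gives
\[
\beta^4e^{-i\Psi}(\Delta+\beta^{-6})e^{i\Psi}\sim-(H_s-E)+2i\beta\pa_s+\sum_{l\ge2}\beta^lB_l .
\]
The $B_l$ are differential operators with coefficients periodic in $s$ and polynomial in $\nu$.

We seek an amplitude $\sum_{l\ge0}\beta^lu_l$ and an eigenvalue $\lambda=\beta^{-6}+\sum_{l\ge2}\beta^{l-4}\Lambda_l$, with $\Lambda_l\in\mathbb C$. Take $u_0=a$, and write $u_l=c_l(s)a+u_l^\perp$ with $u_l^\perp$ orthogonal to $a$ in $L^2(d\nu)$. At order one, $(H_s-E)u_1^\perp=2i\pa_sa$, which is solvable because $\int a\,\pa_sa\,d\nu=0$. At order $l\ge2$ the equation is
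\[
(H_s-E)u_l^\perp=2i\pa_su_{l-1}+\Lambda_la+\text{terms already determined}.
\]
It is solvable when $2ic_{l-1}'+\Lambda_l$ equals a known periodic function. Let $\Lambda_l$ be the mean of that function; then $c_{l-1}$ can be taken periodic. All $u_l$ are smooth, decay rapidly in $\nu$, and satisfy the Neumann condition.

Given $n$, truncate the series at a high order, cut off in $d$, and normalize. We obtain $f$ and $\lambda=\beta^{-6}+O(\beta^{-2})$ with
\[
\pa_\nm f=0,\qquad\|f\|_0=1,\qquad\|(\Delta+\lambda)f\|_0\le\beta^{2n}.
\]
Let $F=\cP F$ be a smooth field equal to $G^{-1}\pa_s=\pm\nabla^\perp d$ near $\pa\Omega$. Then $\im\int f^c\,F\cn f\sim\beta^{-3}$.

Let $f_1$ be the spectral projection of $f$ onto the eigenvalues within $\beta^n$ of $\lambda$. Then $\|f-f_1\|_0\le\beta^n$ and $\|f-f_1\|_2\lsm\beta^{n-6}$. For large $n$, integration by parts gives
\[
\langle\cP Z(f_1),F\rangle=\im\int_\Omega(-\Delta f_1)^c\,F\cn f_1+O(\|\nabla f_1\|_0^2)\sim\beta^{-9}.
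\]
However, by Weyl's law $\nabla f_1$ is a combination of $O(\beta^{-6})$ fields $e_j$, with coefficients $O(\beta^{-3})$. Their eigenvalues differ by at most $2\beta^n$. Condition (c2) with $k=0$ would give $\|\cP Z(f_1)\|_0\lsm\beta^{n-18-6\gamma}$. For large $n$ this is a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{AM} D. G. Andrews and M. E. McIntyre, \emph{An exact theory of nonlinear waves on a Lagrangian-mean flow}, J. Fluid Mech. 89 (1978), 609--646.
\bibitem{BaBu} V. M. Babi\v c and V. S. Buldyrev, \emph{Short-Wavelength Diffraction Theory}, Springer, 1991.
\bibitem{BB} J. P. Bourguignon and H. Brezis, \emph{Remarks on the Euler equation}, J. Funct. Anal. 15 (1974), 341--363.
\bibitem{Ch12} B. Cheng, \emph{Singular limits and convergence rates of compressible Euler and rotating shallow water equations}, SIAM J. Math. Anal. 44 (2012), 1050--1076; see also arXiv:1006.1148.
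\bibitem{Ch14} B. Cheng, \emph{Improved accuracy of incompressible approximation of compressible Euler equations}, SIAM J. Math. Anal. 46 (2014), 3838--3864; arXiv:1402.0267.
\bibitem{CJS} B. Cheng, Q. Ju and S. Schochet, \emph{Convergence rate estimates for the low Mach and Alfv\'en number three-scale singular limit of compressible ideal magnetohydrodynamics}, arXiv:1903.05816.
\bibitem{CL} A. D. D. Craik and S. Leibovich, \emph{A rational model for Langmuir circulations}, J. Fluid Mech. 73 (1976), 401--426.
\bibitem{DE} M. M. Disconzi and D. G. Ebin, \emph{Motion of slightly compressible fluids in a bounded domain. II}, arXiv:1309.0477.
\bibitem{Eb77} D. G. Ebin, \emph{The motion of slightly compressible fluids viewed as a motion with strong constraining force}, Ann. of Math. 105 (1977), 141--200.
\bibitem{Eb82} D. G. Ebin, \emph{Motion of slightly compressible fluids in a bounded domain. I}, Comm. Pure Appl. Math. 35 (1982), 451--485.
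\bibitem{EM} D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.
\bibitem{Ga} I. Gallagher, \emph{Asymptotics of the solutions of hyperbolic equations with a skew-symmetric perturbation}, J. Differential Equations 150 (1998), 363--384.
\bibitem{GV} A. D. Gilbert and J. Vanneste, \emph{Geometric generalised Lagrangian mean theories}, arXiv:1612.07111.
\bibitem{He} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, 2005.
\bibitem{HM} A. A. Himonas and G. Misio\l ek, \emph{Non-uniform dependence on initial data of solutions to the Euler equations of hydrodynamics}, Comm. Math. Phys. 296 (2010), 285--301.
\bibitem{KM} S. Klainerman and A. Majda, \emph{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids}, Comm. Pure Appl. Math. 34 (1981), 481--524.
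\bibitem{OW} Y. Ou and P. Wang, \emph{The anelastic approximation and convergence rate for the compressible Navier--Stokes equations with ill-prepared data in bounded domains}, arXiv:2611.02831.
\bibitem{Sc86} S. Schochet, \emph{The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit}, Comm. Math. Phys. 104 (1986), 49--75.
\bibitem{Sc94} S. Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations 114 (1994), 476--512.
\bibitem{Se} P. Secchi, \emph{On the singular incompressible limit of inviscid compressible fluids}, J. Math. Fluid Mech. 2 (2000), 107--125.
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations}, Vols. I and III, Springer, 1996.
\bibitem{VI} V. A. Vladimirov and K. Ilin, \emph{An asymptotic model in acoustics: acoustic drift equations}, arXiv:1306.0823.
\end{thebibliography}
\end{document}
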